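# On Trimming High-Dimensional Streams in One Pass

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the trimmed mean of a stream of points in $\mathbb R^d$, also known as robust mean estimation. An $\varepsilon$ fraction of the points are arbitrary, the rest have covariance at most $\sigma^2\mathbf I$, and the goal is to estimate the mean of the rest. The optimal error is $\Theta(\sigma\sqrt\varepsilon)$. Known algorithms that come close to it need quadratic space, polylogarithmically many passes, or i.i.d. arrivals.

We give a one-pass algorithm for arbitrarily ordered streams that uses $\tilde O(d)$ space and has error $\sigma\sqrt\varepsilon\cdot\mathrm{polylog}(d/\varepsilon)$. We show that a polylogarithmic loss is necessary: error $\rho\sigma\sqrt\varepsilon$ requires $d^2(\varepsilon/\rho)^{O(\rho^2)}$ bits. For constant $\varepsilon$, the optimal error therefore requires $\Omega(d^2)$ bits. Linear sketches and other mergeable summaries require $\Omega(\varepsilon^4d^2/\rho^{12})$ bits, so they cannot match our algorithm.

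## 1 Introduction

Trimming is a basic defense against outliers: one discards the extreme values and computes a statistic of what remains. Lin, Nguyen, and Woodruff [LNW26] studied trimming in small space, and gave linear sketches for the top-$k$ and trimmed moments of a frequency vector. In their setting each data item is a number, so its magnitude determines whether it is extreme.

Many robust analytics tasks concern vectors, such as records, embeddings and gradients. A vector can be ordinary in every coordinate and in norm, and still belong to a group of outliers that pulls the mean in one hidden direction. Coordinate-wise trimming loses a factor of $\sqrt d$ for this reason. Avoiding this loss is the basic problem of high-dimensional robust statistics [DKK+16, LRV16].

**Definition 1.1.** Given $x_1,\dots,x_n\in\mathbb R^d$, a set $G\subseteq[n]$ with mean $\mu_G$ is *$(\varepsilon,\sigma)$-good* if
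$$|G|\ge(1-\varepsilon)n\qquad\text{and}\qquad \sum_{t\in G}(x_t-\mu_G)(x_t-\mu_G)^\top\preceq n\sigma^2\mathbf I .$$

If a good set exists, its mean can be found with error $O(\sigma\sqrt\varepsilon)$, and this is optimal [DKK+17, SCV18]. The standard algorithm finds directions of large variance, removes the points that are extreme in those directions, and repeats. It either stores about $d$ points, which takes $d^2$ words, or rereads the data many times.

Diakonikolas, Kane, Pensia, and Pittas [DKPP22] obtained near-linear space in one pass when the points arrive i.i.d. from a corrupted distribution. In that model, fresh samples can take the place of further passes. This fails if the outliers arrive in bursts or the inliers are sorted, and for such inputs their algorithm takes polylogarithmically many passes. This leads to the question we study:

> *Can a high-dimensional stream in arbitrary order be trimmed in one pass, using about as much space as it takes to write down one point?*

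We show that the answer is yes if a polylogarithmic factor in the error is allowed, and no otherwise.

### 1.1 Our Contributions

**One pass and near-linear space.** For $\varepsilon\le1/25$, we estimate $\mu_G$ with error $O(\sigma\sqrt\varepsilon\log^{6.5}(d/\varepsilon))$ using $d\cdot\mathrm{polylog}(nd/\varepsilon)$ words (Theorem 5.1). The amortized time per point has the same form. The order of the points is arbitrary, and the outliers may depend on the inliers. To our knowledge, no earlier one-pass algorithm for this setting had error $d^{o(1)}\sigma\sqrt\varepsilon$ and space $d^{2-\Omega(1)}$.

The main tool is an online filter (Theorem 4.1). It accepts or rejects each vector on arrival, and keeps the operator norm of the accepted vectors small.

**The loss is unavoidable.** Error $\rho\sigma\sqrt\varepsilon$ requires $d^2(\varepsilon/\rho)^{O(\rho^2)}$ bits (Theorem 7.1). For constant $\varepsilon$, the optimal error needs $\Omega(d^2)$ bits, and space $d^{1.99}$ forces $\rho=\Omega(\sqrt{\log d/\log\log d})$. Hence, for every space bound between $\tilde O(d)$ and $d^{1.99}$, the best approximation factor is $\log^{\Theta(1)}d$. We do not determine the exponent, which lies between $1/2$ and $6.5$.

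**Linear sketches do not suffice.** Every mergeable summary needs $\Omega(\varepsilon^4d^2/\rho^{12})$ bits (Theorem 7.2). For constant $\varepsilon$ and near-linear space, such summaries lose a factor $d^{\Omega(1)}$, which is exponentially worse than our algorithm. So the linear sketching approach of [LNW26] cannot extend from numbers to vectors.

**Applications.** We obtain a one-pass estimator from $\tilde O(d/\varepsilon)$ adversarially corrupted and reordered samples. We also approximate the operator norm of a matrix after its $k$ worst rows are deleted (Section 6).

### 1.2 Extended Related Work

Table 1 compares the known streaming algorithms.

| Method | Arrivals | Passes | Space | Error |
|---|---|---|---|---|
| Coordinate-wise trimming | any order | 1 | near-linear in $d$ | $O(\sigma\sqrt{\varepsilon d})$ |
| Sample, then solve offline | any order | 1 | $\tilde O(d^2/\varepsilon)$ | $O(\sigma\sqrt\varepsilon)$ |
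| [DKPP22] | i.i.d. | 1 | near-linear in $d$ | $O(\sigma\sqrt\varepsilon)$ |
| [DKPP22] | any order | polylog | near-linear in $d$ | $O(\sigma\sqrt\varepsilon)$ |
| Theorem 5.1 | any order | 1 | $\tilde O(d)$ | $\tilde O(\sigma\sqrt\varepsilon)$ |

*Table 1: Robust mean estimation in streams.*

The closest work on arbitrary order is by Price and Xun [PX24]. They show that Oja's algorithm finds the top eigenvector in near-linear space if the top eigenvalue exceeds all others by a polylogarithmic factor. They also prove lower bounds for constant gaps and for mergeable summaries. Our three results parallel theirs. However, outliers can create many large eigenvalues, so we have no gap to use. We must also remove points while we are still learning the directions.

We use several known ideas.

- Removing points by score is due to [DKK+16, DKK+17], and sketched scores appear in [DHL19].
- Our sequence of shrinking stages is inspired by the recursive dimension halving of [LRV16].
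- The energy inequality for the least-mean-squares (LMS) rule is due to Hassibi, Sayed, and Kailath [HSK96].
- The bound on triangular truncation is a form of the Rademacher–Menshov argument [KP70]. A similar dyadic argument is used in [PX24].
- A hierarchy of learners is used in [GLW+26] for the different purpose of resisting adaptive streams.
- Our lower bound takes many independent copies of a posterior, in the spirit of Raz's progress measure [Raz17]. See [DKS19] for other quadratic memory bounds in Euclidean space.

### 1.3 Road Map

Section 2 contains preliminaries and Section 3 an overview of the proofs. Section 4 gives the online filter, and Section 5 uses it to estimate the mean. Section 6 gives applications. Section 7 proves the lower bounds.

## 2 Preliminaries

**Notation.** We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm and $\|\cdot\|_F$ for the Frobenius norm. For rows $y_1,\dots,y_m\in\mathbb R^d$ and $S\subseteq[m]$, let $A_S=\frac1m\sum_{t\in S}y_ty_t^\top$. The letter $C$ denotes a large absolute constant, which may change between uses.

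**Streaming model.** Points arrive one at a time and are never deleted. The stream is arbitrary, but it is fixed before the algorithm tosses its coins. The algorithm knows $n,\varepsilon,\sigma$. Upper bounds count real words (see Remark 5.5), and lower bounds count bits.

**Random signs.** Fix $a\in\mathbb R^d$, and let $g,g_1,\dots,g_r$ be independent and uniform in $\{\pm1\}^d$. We use two facts.

- **(R1)** With probability $1-2e^{-\Omega(r)}$, we have $\frac1r\sum_i\langle a,g_i\rangle^2\in[|a|^2/2,\,2|a|^2]$ [Ach03].
- **(R2)** $\Pr[\langle a,g\rangle^2\ge|a|^2/2]\ge1/12$. This follows from the Paley–Zygmund inequality and $\mathbb E\langle a,g\rangle^4\le3|a|^4$.

**Triangular truncation.** Let $\mathrm{Tri}(\cdot)$ set to zero the entries above the diagonal.

**Lemma 2.1.** For $W,Y\in\mathbb R^{m\times d}$, we have $\|\mathrm{Tri}(WY^\top)\|\le(\lceil\log_2d\rceil+1)\|W\|\|Y\|$.

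*Proof.* Assume $\|W\|,\|Y\|\le1$. Define the mass of a set of indices as the sum of the squared norms of those rows of $Y$. The total mass is at most $d$. We show that the diagonal block of $\mathrm{Tri}(WY^\top)$ on an interval of mass at most $2^j$ has norm at most $j+1$.

For $j=0$, the block has Frobenius norm at most $1$. For $j>0$, choose an index $t^*$ such that the parts of the interval strictly before and strictly after $t^*$ each have mass at most $2^{j-1}$. The block is the direct sum of the blocks of these two parts, plus the rectangle with rows $\ge t^*$ and columns $\le t^*$. The rectangle is a submatrix of $WY^\top$, so it has norm at most $1$. ∎

**LMS learners.** A learner with step size $h>0$ holds a vector $z_t$, with $z_0=0$. When trained at time $t$ on a row $y_t$ with label $u_t$, it sets
$$z_t=z_{t-1}+he_ty_t,\qquad e_t=\frac{u_t-\langle y_t,z_{t-1}\rangle}{1+h|y_t|^2}=u_t-\langle y_t,z_t\rangle .$$
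At other times $z_t=z_{t-1}$.

**Lemma 2.2** ([HSK96]). For every $v\in\mathbb R^d$ and every time $\tau$, with sums over the training times $t\le\tau$,
$$|z_\tau-v|^2+h\sum_t\big(\langle y_t,z_t-v\rangle^2+e_t^2\big)\le|v|^2+h\sum_t\big(u_t-\langle y_t,v\rangle\big)^2 .$$

*Proof.* Let $a=\langle y_t,z_t-v\rangle$ and $b=u_t-\langle y_t,v\rangle=a+e_t$. Then
$$|z_{t-1}-v|^2\ge|z_t-v|^2-2he_ta=|z_t-v|^2+h(a^2+e_t^2-b^2).$$
Sum over $t$. ∎

## 3 Technical Overview

**A known center.** Suppose first that the inliers are centered at $0$, and that the rows kept so far have second moment at most $R\mathbf I$. We want to halve $R$ while removing few inliers.

A natural attempt is to run an online power method on the accepted rows and reject the rows that correlate with its iterate. The accepted rows would then depend on the random starting vector. Small scores would no longer certify a small norm, since the accepted rows might have been selected to avoid that vector.

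We remove this feedback with a chain of LMS learners. Learner 1 is trained on the labels $\langle y_t,g\rangle$. Stage $j$ rejects the rows on which learner $j$ makes a large prediction, on average over $g$. Learner $j+1$ is trained on the surviving rows, and its labels are the predictions of learner $j$. Each stage uses its own random vectors and affects only later stages.

Two opposing facts drive the analysis.

1. The learners preserve directions of large variance. If the chain starts from a vector $v$, every learner predicts $\langle y_t,v\rangle$ well. By Lemma 2.2, their errors add along the chain and do not multiply.
2. The total squared prediction halves at each stage. Outliers contribute little because they are few and their scores are capped. Inliers contribute little in any order, by Lemma 2.1.

After $\log d$ stages the predictions are negligible, so no direction of large variance remains.

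**An unknown center.** If we center at $c$, the inliers are offset by $\delta=\mu_G-c$. When $\delta$ is long, the filter must reject most inliers, and it can do so only if its learners correlate with $\delta$. So a failure of the filter reveals a useful direction. We improve $c$ along this direction by taking a median of a few stored points. Polylogarithmically many short windows of the stream give a good enough center.

**Lower bounds.** We split the stream among $O(\rho^2)$ players, whose outliers are all shifted along one hidden Gaussian vector $v$. We show that a player multiplies the information that the memory holds about $v$ by at most $\mathrm{poly}(\rho/\varepsilon)$. A memory of $M$ bits lets the player add only $\mathrm{poly}(\rho/\varepsilon)\sqrt M$ beyond that. Estimating the mean requires $\Omega(d)$ information. A mergeable summary cannot benefit from the multiplication, which explains the exponential gap.

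## 4 An Online Filter

**Theorem 4.1.** Let $s>0$, $\alpha\in(0,1]$, and let $J\ge\log_2d+3$ be an integer. Put $R^*=10^6J^5s^2$. The algorithm $\mathrm{Filter}(s,\alpha)$ accepts or rejects each of $y_1,\dots,y_m\in\mathbb R^d$ on arrival, and stores $O(J^3r)$ vectors. With probability at least $1-2mJ^2e^{-\Omega(r)}$, the accepted set $S$ satisfies:

- **(a)** $\|A_S\|\le R^*$;
- **(b)** $|G\setminus S|\le\alpha m/100$ for every $G\subseteq[m]$ with $|G|\ge(1-\alpha)m$ and $\|A_G\|\le s^2$.

The filter is a sequence of gates. A row is offered to a gate only if all earlier gates have accepted it.

> **Algorithm 1: Gate$(B)$.** When offered a row with estimated score $\hat\varphi$, accept it if $\hat\varphi\le B/(4\alpha)$ and the estimated scores of the accepted rows, including this one, sum to at most $mB/2$.

> **Algorithm 2: Layer$(R)$.** Let $S_0$ be the set of rows offered to the layer. Put $h=8J/(mR)$ and $B_j=2^{-j}dR$.
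> 1. The *chain started from* $g\in\mathbb R^d$ has $z^{(0)}_t=g$ for all $t$. For $j=1,\dots,J$, the vector $z^{(j)}_t$ is an LMS learner with step size $h$. It is trained at the times $t\in S_{j-1}$, with label $\langle y_t,z^{(j-1)}_t\rangle$.
> 2. Stage $j$ draws $r$ independent sign vectors and maintains their chains up to level $j$. For $t\in S_{j-1}$, let $\hat\varphi_j(t)$ be the average of $\langle y_t,z_t^{(j)}\rangle^2$ over these chains.
> 3. Let $S_j$ be the set of $t\in S_{j-1}$ that Gate$(B_j)$ accepts, given $\hat\varphi_j(t)$. The layer accepts $S_J$.

> **Algorithm 3: Filter$(s,\alpha)$.** Put $R_0=10^6ds^2$. Apply Gate$(R_0)$ with the exact score $|y_t|^2$. Then apply Layer$(R)$ for $R=R_0,R_0/2,\dots$ as long as $R\ge R^*$.

When $y_t$ arrives, we process the layers and stages in order, so the algorithm is online. There are at most $J$ layers, and each stores $O(J^2r)$ vectors.

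Fix a layer. Given $S_0,\dots,S_{j-1}$, the chain is linear in its starting vector, so $z^{(j)}_t=Z_j(t)g$ for a matrix $Z_j(t)$. Define the *score*
$$\varphi_j(t)=|Z_j(t)^\top y_t|^2 .$$
In particular $\varphi_0(t)=|y_t|^2$.

The sets $S_0,\dots,S_{j-1}$ do not depend on the sign vectors of stage $j$. By (R1) and a union bound, every estimate $\hat\varphi_j(t)$ is within a factor $2$ of $\varphi_j(t)$, with the probability stated in the theorem. We then call the run *accurate*. The rest of this section assumes an accurate run.

**Lemma 4.2.** Gate$(B)$ has the following properties.

1. The scores of the accepted rows sum to at most $mB$.
2. Let $|G|\ge(1-\alpha)m$. If the scores of the offered members of $G$ sum to at most $\lambda mB$, with $\lambda\le1/8$, then at most $8\lambda\alpha m$ of them are rejected.
3. If $\alpha=1$, every rejected row has score more than $B/8$.

*Proof.* Part 1 follows from the cap on the sum.

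For part 2, consider the offered rows with $\hat\varphi\le B/(4\alpha)$. Their estimated scores sum to at most $\alpha m\cdot B/(4\alpha)+2\lambda mB\le mB/2$. So the cap never causes a rejection, and every rejected row has score more than $B/(8\alpha)$. The bound follows from Markov's inequality.

For part 3, the cap never applies because $mB/4\le mB/2$. ∎

If $\|A_{S_0}\|\le R$, then $\sum_{t\in S_0}\varphi_0(t)\le mdR$. Together with part 1, this gives
$$\sum_{t\in S_j}\varphi_j(t)\le mB_j\qquad(0\le j\le J).\tag{1}$$

**Lemma 4.3.** If $\|A_{S_0}\|\le R$, then $\|A_{S_J}\|\le R/2$.

*Proof.* Fix a unit vector $v$. With the sets $S_j$ fixed, consider the chain started from $v$. Let $F_0=0$ and
$$F_j=\sum_{t\in S_{j-1}}\langle y_t,z_t^{(j)}-v\rangle^2 .$$
The sets are nested, so Lemma 2.2 gives
$$hF_j\le1+h\sum_{t\in S_{j-1}}\langle y_t,z^{(j-1)}_t-v\rangle^2\le1+hF_{j-1}.$$
Hence $F_J\le J/h=mR/8$.

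Also $\langle y_t,z^{(J)}_t\rangle^2\le\varphi_J(t)$ by Cauchy–Schwarz. By (1), these terms sum over $S_J$ to at most $mB_J\le mR/8$. Therefore
$$\sum_{t\in S_J}\langle y_t,v\rangle^2\le2\cdot\frac{mR}8+2\cdot\frac{mR}8=\frac{mR}2 .\qquad∎$$

The first gate ensures $\operatorname{tr}A_{S_0}\le R_0$ for the first layer. By induction, every layer satisfies the hypothesis $\|A_{S_0}\|\le R$.

**Lemma 4.4.** Put $\lambda_R=128J^4s^2/R$. In Layer$(R)$, for every $1\le j\le J$:

1. $\|Z_j(t)\|_F^2\le16JB_j/R$ for all $t$.
2. If $w_1,\dots,w_m$ satisfy $\sum_tw_tw_t^\top\preceq ms^2\mathbf I$, then $\sum_t|Z_j(t)^\top w_t|^2\le\lambda_RmB_j$.

*Proof.* Start the chain from each standard basis vector in turn. Summed over these $d$ chains, the squared labels of learner $j$ total
$$\sum_{t\in S_{j-1}}\varphi_{j-1}(t)\le mB_{j-1}=2mB_j .$$
Apply Lemma 2.2 with $v=0$ and sum over the chains. This gives $\|Z_j(t)\|_F^2\le2hmB_j$, which is part 1. It also shows that the squared errors $e_t^2$ of learner $j$ total at most $2mB_j$.

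For part 2, let $W$ have rows $w_t$. Let $Y$ have rows $y_t$ for $t\in S_{j-1}$, and zero rows elsewhere. Then $\|W\|^2\le ms^2$ and $\|Y\|^2\le mR$. In one chain, put $e_t=0$ for $t\notin S_{j-1}$. We have $z^{(j)}_t=h\sum_{t'\le t}e_{t'}y_{t'}$, and so
$$\big(\langle w_t,z_t^{(j)}\rangle\big)_{t\in[m]}=h\,\mathrm{Tri}(WY^\top)\,e .$$
By Lemma 2.1, this vector has squared norm at most $h^2J^2m^2s^2R\,|e|^2=(\lambda_R/2)|e|^2$. Sum over the $d$ chains. ∎

The values of $R$ form a geometric sequence and are all at least $R^*$. So
$$\sum_{\text{layers}}\ \sum_{j=1}^J\lambda_R\le\frac{256J^5s^2}{R^*}=\frac{256}{10^6}.\tag{2}$$

*Proof of Theorem 4.1.* Part (a) follows from Lemma 4.3, or from the first gate if there are no layers.

For part (b), we apply Lemma 4.2(2) to every gate. For the first gate we may take $\lambda=10^{-6}$, since $\operatorname{tr}A_G\le ds^2$. For the other gates we may take $\lambda=\lambda_R$, by Lemma 4.4(2) with $w_t=y_t$ on $G$ and $w_t=0$ elsewhere. By (2), at most $8\cdot257\cdot10^{-6}\alpha m\le\alpha m/100$ members of $G$ are rejected. ∎

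## 5 Estimating the Trimmed Mean

**Theorem 5.1.** Let $0<\varepsilon\le1/25$, and suppose that $x_1,\dots,x_n\in\mathbb R^d$ has an $(\varepsilon,\sigma)$-good set $G$. There is a one-pass algorithm that, with probability at least $0.99$, returns $\hat\mu$ with
$$|\hat\mu-\mu_G|=O\big(\sigma\sqrt\varepsilon\,\log^{6.5}(d/\varepsilon)\big).$$
It uses $O(d\log^4(d/\varepsilon)\log(nd/\varepsilon))$ words, and $d\cdot\mathrm{polylog}(nd/\varepsilon)$ amortized time per point.

In this section, $J=\lceil\log_2(d/\varepsilon)\rceil+3$, $K=CJ^2$ and $r=C\log(nd/\varepsilon)$, with $K$ and $r$ rounded up to integers.

### 5.1 Finding a Center

**Lemma 5.2.** Let $N$ be a multiple of $2K$. Suppose that $x_1,\dots,x_N$ has a subset $G$ with $|G|\ge0.9N$ and
$$\sum_{t\in G}(x_t-\mu)(x_t-\mu)^\top\preceq N\varsigma^2\mathbf I$$
for some vector $\mu$. Then Algorithm 4 returns $c$ with $|c-\mu|^2=O(J^7\varsigma^2)$, except with probability $e^{-\Omega(K)}+\mathrm{poly}(N,d,J)\,e^{-\Omega(r)}$.

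For a point $c$, a subspace $V$ with orthonormal basis $(b_i)$, and a sample $T$ of points, define
$$\mathrm{Refine}(c,V,T)=c+\sum_ib_i\cdot\operatorname*{median}_{x\in T}\langle x-c,b_i\rangle .$$

> **Algorithm 4: Center$(N,\varsigma)$.**
> 1. From the first $N/2$ points, store independent samples $T_0,\dots,T_K$, each of $r$ points drawn uniformly with replacement. Set $c\leftarrow\mathrm{Refine}(0,\mathbb R^d,T_0)$.
> 2. Split the other points into $K$ consecutive windows of length $m=N/(2K)$. Put $s^2=2K\varsigma^2$.
> 3. In window $i$, draw a uniform time $\tau\in[m]$ and a sign vector $g$. Run Filter$(s,1)$ on the rows $y_t=x_t-c$. In every layer, also maintain the chain started from $g$.
> 4. At the end of the window, let $V$ be the span of the vectors $Z_j(\tau)g$ over all layers and all $1\le j\le J$. Set $c\leftarrow\mathrm{Refine}(c,V,T_i)$.
> 5. After the last window, return $c$.

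**Lemma 5.3.** Except with probability $\mathrm{poly}(d,J)e^{-\Omega(r)}$, every call $c'=\mathrm{Refine}(c,V,T_i)$ satisfies
$$|c'-\mu|^2\le|\mathrm{Proj}_{V^\perp}(c-\mu)|^2+25\varsigma^2\dim V .$$

*Proof.* Fix a unit vector $b$. A uniform point $x$ of the first half lies outside $G$ with probability at most $1/5$. It lies in $G$ and has $|\langle x-\mu,b\rangle|>5\varsigma$ with probability at most $2/25$. So the median of $\langle x-\mu,b\rangle$ over $r$ samples is at most $5\varsigma$ in absolute value, except with probability $e^{-\Omega(r)}$.

The sample $T_i$ is independent of $c$ and $V$, and
$$c'-\mu=\mathrm{Proj}_{V^\perp}(c-\mu)+\sum_ib_i\cdot\operatorname*{median}_{x}\langle x-\mu,b_i\rangle .$$
A union bound over the basis vectors finishes the proof. ∎

Write $\delta=\mu-c$. On the event of Lemma 5.3, we have $|\delta|^2\le25d\varsigma^2$ after Step 1. Each window increases $|\delta|^2$ by at most $25\varsigma^2\min(d,J^2)$. In particular, $|\delta|^2\le25ds^2$ at all times.

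**Lemma 5.4.** Suppose that a window contains at least $m/2$ members of $G$, and that $100R^*\le|\delta|^2\le25ds^2$ at its start. Condition on an accurate run of the filter. With probability at least $1/60$ over $\tau$ and $g$,
$$|\mathrm{Proj}_V\delta|^2\ge\frac{|\delta|^2}{CJ}.$$

*Proof.* Call the members of $G$ in the window *inliers*. For an inlier, write $y_t=w_t+\delta$ with $w_t=x_t-\mu$. Then $\sum w_tw_t^\top\preceq N\varsigma^2\mathbf I=ms^2\mathbf I$, where the sum is over the inliers.

Since $R_0>|\delta|^2\ge100R^*$, there is a first layer whose parameter satisfies $R/2\le|\delta|^2/100$. This layer and all earlier layers have $R>|\delta|^2/100$. The set $S$ accepted by this layer has $\|A_S\|\le|\delta|^2/100$.

We set aside four groups of inliers.

- Those with $|\langle w_t,\delta\rangle|>|\delta|^2/2$. There are at most $4ms^2/|\delta|^2\le m/100$.
- The other inliers in $S$. Each has $\langle y_t,\delta/|\delta|\rangle\ge|\delta|/2$, so there are at most $4m/100$.
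- Those rejected by the first gate. Each has $|y_t|^2>R_0/8$, while $\sum|y_t|^2\le52mds^2$ over the inliers. So there are at most $m/100$.
- Those with $|Z_j(t)^\top w_t|^2>B_j/32$ at some stage of some layer. By Lemma 4.4(2) and (2), there are at most $32\cdot256\cdot10^{-6}m\le m/100$.

At least $0.43m$ inliers remain. Each is rejected at some stage $j$ of a layer with $R>|\delta|^2/100$. For such a $t$, put $Z=Z_j(t)$. By Lemma 4.2(3),
$$|Z^\top\delta|\ge|Z^\top y_t|-|Z^\top w_t|\ge\sqrt{B_j/8}-\sqrt{B_j/32}=\sqrt{B_j/32}.$$

With probability at least $0.43$, the time $\tau$ is one of these $t$. Condition on this. By (R2), we have $\langle\delta,Zg\rangle^2\ge B_j/64$ with probability at least $1/12$. By Markov's inequality and Lemma 4.4(1), we have $|Zg|^2>384JB_j/R$ with probability at most $1/24$. So with probability at least $1/24$,
$$|\mathrm{Proj}_V\delta|^2\ge\frac{\langle\delta,Zg\rangle^2}{|Zg|^2}\ge\frac{R}{24576\,J}\ge\frac{|\delta|^2}{CJ}.$$
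Finally, $0.43/24>1/60$. ∎

*Proof of Lemma 5.2.* At most $0.1N$ points lie outside $G$. So at least $0.6K$ windows contain at least $m/2$ members of $G$.

Say that such a window *fails* if its run is accurate and the hypothesis of Lemma 5.4 holds, but the conclusion does not. Given the past, a window fails with probability at most $59/60$. So, except with probability $e^{-\Omega(K)}$, at least $K/200$ of these windows do not fail. Assume this, and assume that all runs are accurate and that Lemma 5.3 holds.

The increases in $|\delta|^2$ over all windows total at most $25KJ^2\varsigma^2\le R^*$. If $|\delta|^2<100R^*$ at the start of some window, the final value is therefore at most $101R^*$.

Otherwise, at least $K/200$ windows multiply $|\delta|^2$ by at most $1-1/(CJ)$ before adding their increase. If the constant in $K$ is large enough, the product of these factors is at most $1/d$. The final value is then at most $25\varsigma^2+R^*$.

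In both cases $|\delta|^2=O(R^*)=O(J^5K\varsigma^2)=O(J^7\varsigma^2)$. ∎

### 5.2 The Full Algorithm

If $\varepsilon n<1$, there are no outliers, and we return the mean. Otherwise we process each point $2K$ times in a row. This preserves the hypothesis and $\mu_G$, so we may assume $\varepsilon n\ge2K$. Choose a multiple $n_1$ of $2K$ in $[10\varepsilon n,11\varepsilon n]$, and put $n_i=2^{i-1}n_1$.

> **Algorithm 5: Trimmed-Mean.**
> 1. For each $i$ with $n_i<n$, in parallel, run Center$(n_i,\sigma\sqrt{n/n_i})$ on the first $n_i$ points. Call the result $c_i$.
> 2. For $n_i<t\le2n_i$, put $c(t)=c_i$ and $y_t=x_t-c(t)$. For $t\le n_1$, put $y_t=0$.
> 3. Run Filter$(s,\varepsilon)$ on $y_1,\dots,y_n$, with $s^2=CJ^8\sigma^2$.
> 4. Let $S$ be the set of accepted $t>n_1$. Return the mean of $\{x_t:t\in S\}$.

*Proof of Theorem 5.1.* Write $\mu=\mu_G$. Each prefix satisfies the hypothesis of Lemma 5.2, and there are at most $J$ prefixes. The filter in Step 3 uses its own coins. So with probability at least $0.99$, the conclusions of Lemma 5.2 and Theorem 4.1 hold for all calls.

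We have $|c_i-\mu|^2=O(J^7\sigma^2n/n_i)$, and $c_i$ is used at most $n_i$ times. Hence
$$\sum_{t>n_1}|c(t)-\mu|^2=O(J^8\sigma^2n).\tag{3}$$
For $t>n_1$ we have $y_t=(x_t-\mu)+(\mu-c(t))$, so (3) gives $\|A_G\|\le s^2$. By Theorem 4.1,
$$\|A_S\|=O(J^{13}\sigma^2),\qquad|G\setminus S|\le12\varepsilon n,\qquad|S|\ge(1-13\varepsilon)n\ge n/3 .$$

Since $\sum_{t\in G}(x_t-\mu)=0$,
$$\sum_{t\in S}(x_t-\mu)=-\sum_{t\in G\setminus S}(x_t-\mu)+\sum_{t\in S\setminus G}y_t+\sum_{t\in S\setminus G}(c(t)-\mu).$$
Each sum on the right has $O(\varepsilon n)$ terms. Take the inner product with a unit vector and apply Cauchy–Schwarz. The three sums have norms $O(n\sigma\sqrt\varepsilon)$, $O(n\sigma\sqrt\varepsilon J^{6.5})$ and $O(n\sigma\sqrt\varepsilon J^4)$. Dividing by $|S|$ gives the error bound.

At most $J+1$ filters run at any time, and each call to Center stores $(K+1)r$ points. So the algorithm stores $O(J^4r)$ vectors. Each update of a learner takes $O(d)$ time. ∎

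**Remark 5.5.** The algorithm does not rely on unbounded precision. An LMS update is a contraction in $z$, and by Lemma 2.2 a learner does not amplify the energy of its labels. Rounding errors therefore grow by only a polynomial factor, which the constant-factor slack in the gates absorbs. For integer coordinates bounded by $U$ and $\sigma\ge1$, words of $O(\log(ndU/\varepsilon))$ bits suffice.

## 6 Applications

### 6.1 Corrupted and Reordered Samples

**Corollary 6.1.** Let $\varepsilon\le1/50$ and $n\ge Cd\log(2d)/\varepsilon$. Draw $n$ samples from a distribution with covariance at most $\sigma^2\mathbf I$. An adversary sees them, replaces any $\varepsilon n$ of them, and chooses the order. One pass and $d\cdot\mathrm{polylog}(nd/\varepsilon)$ words suffice to estimate the mean of the distribution with error $O(\sigma\sqrt\varepsilon\log^{6.5}(d/\varepsilon))$, with probability at least $0.8$.

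*Proof.* With probability at least $0.9$, the original samples have an $(\varepsilon,O(\sigma))$-good subset whose mean is within $O(\sigma\sqrt\varepsilon)$ of the true mean [DKK+17, DKP20]. Remove the replaced points from this subset. What remains is $(2\varepsilon,O(\sigma))$-good, and by Cauchy–Schwarz the mean moves by $O(\sigma\sqrt\varepsilon)$. Apply Theorem 5.1. ∎

### 6.2 Trimmed Operator Norms

For rows $y_1,\dots,y_m$, define
$$\mathcal T_k=\min_{|S|=m-k}\Big\|\sum_{t\in S}y_ty_t^\top\Big\| .$$
For $d=1$, this is the $F_2$ moment without the top $k$ entries, one of the quantities considered in [LNW26].

**Corollary 6.2.** Let $1\le k\le m/2$, and let the rows have integer entries bounded by $U$. One pass and $d\cdot\mathrm{polylog}(mdU)$ words suffice to output, with probability at least $0.99$, a number $\hat{\mathcal T}$ with
$$\mathcal T_{2k}\le\hat{\mathcal T}\le O(\log^5(2d))\cdot\mathcal T_k .$$

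*Proof.* If at most $k$ rows are nonzero, output $0$. Otherwise $1\le\mathcal T_k\le mdU^2$.

Take $J=\lceil\log_2d\rceil+3$ and $r=C\log(2mdU)$. Run Filter$(s,k/m)$ for $ms^2=1,2,4,\dots$ up to $2mdU^2$. Output $mR^*$ for the smallest $s$ whose filter rejects at most $2k$ rows.

Theorem 4.1(a) gives the lower bound. By Theorem 4.1(b), the first $s$ with $ms^2\ge\mathcal T_k$ qualifies, which gives the upper bound. ∎

## 7 Lower Bounds

Let $1/\varepsilon\ge2$ be an integer, let $\rho\ge2$, and let $\sigma=\sqrt{18}$. Call an algorithm *$\rho$-accurate* if, for every stream of at most $d$ points and every $(\varepsilon,\sigma)$-good set $G$, its output is within $\rho\sigma\sqrt\varepsilon$ of $\mu_G$ with probability at least $2/3$. The output is a function of the final memory state and the random coins. The coins are not charged to the memory.

**Theorem 7.1.** Every $\rho$-accurate one-pass algorithm uses at least $d^2(\varepsilon/\rho)^{O(\rho^2)}$ bits.

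A *mergeable summary* processes the parts of a data set separately, using shared coins, and computes its output from the summaries of the parts. Every linear sketch has this form.

**Theorem 7.2.** Every $\rho$-accurate mergeable summary has $\Omega(\varepsilon^4d^2/\rho^{12})$ bits.

Both bounds extend to longer streams by repeating points. They also hold for inputs of $O(\log d)$ bits per coordinate, since rounding the instance below to multiples of $\sqrt{\varepsilon/d}$ changes only the constants.

We measure information and relative entropy in nats. We use the variational inequality
$$\mathbb E_Qf\le\mathrm{KL}(Q\|Q')+\ln\mathbb E_{Q'}e^f.\tag{4}$$
We also use that a standard Gaussian matrix with $d$ columns and at most $d$ rows has norm at most $3\sqrt d$, except with probability $e^{-d/2}$.

### 7.1 The Hard Distribution

Let $P=\lceil40000\rho^2\rceil$. We may assume $d\ge P/\varepsilon$, since otherwise both theorems are trivial. Let $k\in[d/(2P),d/P]$ be a multiple of $1/\varepsilon$, and put $n=Pk$.

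Define a random vector $\beta\in\mathbb R^k$ as follows. Split $[k]$ into groups of size $1/\varepsilon$, and independently choose one uniform *outlier* in each group. Set $\beta_t=\sqrt{(1-\varepsilon)/\varepsilon}$ on the outliers, and $\beta_t=-\sqrt{\varepsilon/(1-\varepsilon)}$ elsewhere. Then $\sum_t\beta_t=0$ and $|\beta|^2=k$.

Let $X\in\mathbb R^{k\times d}$ and $\xi\in\mathbb R^d$ be standard Gaussian, with $X,\xi,\beta$ independent, and put
$$v=\frac1{\sqrt2}\Big(\frac{X^\top\beta}{\sqrt k}+\xi\Big).\tag{5}$$
Then $v$ has law $\gamma=N(0,\mathbf I)$ and is independent of $\beta$. Conditioned on $(v,\beta)$, Gaussian regression gives
$$X=H+\frac{\beta v^\top}{\sqrt{2k}},\qquad H=\Big(\mathbf I-(1-2^{-1/2})\frac{\beta\beta^\top}k\Big)H_0,\tag{6}$$
where $H_0$ is a standard Gaussian matrix.

To generate the input, draw $v\sim\gamma$. Then draw $(X_1,\beta^{(1)}),\dots,(X_P,\beta^{(P)})$ independently from the law of $(X,\beta)$ given $v$. Player $i$ holds $X_i$, subtracts the average of its rows from each row, and contributes the resulting $k$ points.

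**Lemma 7.3.** The coins of a $\rho$-accurate algorithm can be fixed so that its output $\hat\mu$ satisfies $I(v;\hat\mu)\ge d/4$.

*Proof.* Centering does not change the term $\beta v^\top$ in (6). So the $n$ points have the form $\tilde h_t+\beta_tv/\sqrt{2k}$, where $\sum_t\tilde h_t=0$. The matrix with rows $\tilde h_t$ is a contraction applied to an $n\times d$ Gaussian matrix. Its norm is at most $3\sqrt d$, except with probability $e^{-d/2}$.

Assume this bound, and let $G$ be the set of non-outliers. Since $9d\le18n$, the set $G$ is $(\varepsilon,\sigma)$-good. Its mean is
$$\mu_G=-\sqrt{\frac{\varepsilon}{2k(1-\varepsilon)}}\;v+\bar h,\qquad|\bar h|=\frac{\big|\sum_{t\notin G}\tilde h_t\big|}{|G|}\le\frac{3\sqrt{\varepsilon nd}}{n/2}\le9\sqrt\varepsilon .$$
Put $\hat v=-\sqrt{2k(1-\varepsilon)/\varepsilon}\,\hat\mu$. When the algorithm succeeds,
$$|\hat v-v|\le\sqrt{2k}\,(\rho\sigma+9)\le\sqrt d/10 .$$
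Fix the coins so that this event has probability at least $1/2$.

Every ball of radius $\sqrt d/10$ has $\gamma$-measure at most $(e/100)^{d/2}\le e^{-d}$. By data processing, $I(v;\hat\mu)\ge d/2-\ln2\ge d/4$. ∎

### 7.2 The Information Gained by One Player

Put $\kappa=5d/(\varepsilon k)$, so that $10\le\kappa\le10P/\varepsilon$.

**Lemma 7.4.** Let $(v,X)$ be as in (5). Let $\omega$ be a finite-valued random variable that is independent of $X$ given $v$. Let $\omega'$ be a function of $(\omega,X)$ with at most $2^M$ values, where $M\ge1$. Then
$$I(v;\omega')\le21\kappa\,I(v;\omega)+17\kappa^2\sqrt M .$$

*Proof.* Put $\iota=I(v;\omega)$. Let $\pi_X$ and $\pi_{\omega,X}$ be the laws of $v$ given $X$ and given $(\omega,X)$. Then
$$\mathbb E\,\mathrm{KL}(\pi_{\omega,X}\|\pi_X)=I(v;\omega\mid X)\le I(v,X;\omega)=\iota.\tag{7}$$

**Step 1: independent copies of the posterior.** Let $p=\lceil\sqrt M\rceil$. Given $(\omega,X)$, draw $v_1,\dots,v_p$ independently from $\pi_{\omega,X}$. Let $V$ be the $d\times p$ matrix with these columns, and let $Q$ be its law. Let $Q_0$ be the law obtained by using $\pi_X$ instead. By (7), $\mathrm{KL}(Q\|Q_0)\le p\iota$.

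Each pair $(v_i,\omega')$ has the law of $(v,\omega')$. Relative entropy with respect to a product measure is superadditive, so
$$
\begin{aligned}
p\,I(v;\omega')&\le\mathbb E\,\mathrm{KL}\big(\mathrm{Law}(V\mid\omega')\,\|\,\gamma^{\otimes p}\big)=I(V;\omega')+\mathrm{KL}(Q\|\gamma^{\otimes p})\\
&\le M+p\iota+\mathbb E_Q\ln\frac{dQ_0}{d\gamma^{\otimes p}}(V).
\end{aligned}\tag{8}
$$

**Step 2: a pointwise bound on the density.** Under $Q_0$, the columns of $V$ are given by (5), with a common $X$ and independent copies of $(\beta,\xi)$. Condition on the $k\times p$ matrix $B$ of the copies of $\beta$. The rows of $V$ are then independent with law $N(0,\Sigma)$, where
$$\Sigma=\tfrac12(\mathbf I+B^\top B/k)\succeq\tfrac12\mathbf I .$$
Put $D=\mathbf I-\Sigma^{-1}$, whose eigenvalues lie in $[-1,1)$, and put $\Gamma=V^\top V/d$. On $[-1,1)$ we have $\ln(1-a)\le-a-a^2/4$. So the logarithm of the conditional density with respect to $\gamma^{\otimes p}$ is
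$$\frac d2\big(\operatorname{tr}(D\Gamma)+\ln\det(\mathbf I-D)\big)\le\frac d2\Big(\operatorname{tr}\big(D(\Gamma-\mathbf I)\big)-\tfrac14\|D\|_F^2\Big).$$
Let $\Gamma=\Gamma_1+\Gamma_2$ be any decomposition with $\Gamma_1\succeq0$. We have $\operatorname{tr}(D\Gamma_1)\le\operatorname{tr}\Gamma_1$, and
$$\operatorname{tr}(D(\Gamma_2-\mathbf I))-\tfrac14\|D\|_F^2\le\|\Gamma_2-\mathbf I\|_F^2 .$$
These bounds do not depend on $B$. Hence
$$\ln\frac{dQ_0}{d\gamma^{\otimes p}}(V)\le\frac d2\big(\operatorname{tr}\Gamma_1+\|\Gamma_2-\mathbf I\|_F^2\big).\tag{9}$$

**Step 3: large directions of the posterior.** Let $\Lambda=\mathbb E[vv^\top\mid\omega,X]$. If $\|X\|\le3\sqrt d$, let $\Pi$ project onto the eigenvectors of $\Lambda$ with eigenvalue more than $4\kappa$. Otherwise let $\Pi=\mathbf I$. We claim that
$$\Delta:=\mathbb E|\Pi v|^2\le8\kappa\iota+3.\tag{10}$$

Apply Hoeffding's lemma to each group of coordinates of $\beta$. This gives $\mathbb Ee^{\langle a,\beta\rangle}\le e^{|a|^2/(2\varepsilon)}$ for all $a\in\mathbb R^k$. When $\|X\|\le3\sqrt d$, equation (5) therefore gives $\mathbb E_{\pi_X}e^{\langle u,v\rangle}\le e^{\kappa|u|^2/2}$ for all $u\in\mathbb R^d$.

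Let $\ell$ be the rank of $\Pi$. Averaging the last bound over $u=\Pi\zeta/\sqrt{2\kappa}$, with $\zeta\sim\gamma$, gives $\mathbb E_{\pi_X}e^{|\Pi v|^2/(4\kappa)}\le2^{\ell/2}$. By (4),
$$\operatorname{tr}(\Pi\Lambda)\le4\kappa\,\mathrm{KL}(\pi_{\omega,X}\|\pi_X)+2\kappa\ell .$$
Since $4\kappa\ell\le\operatorname{tr}(\Pi\Lambda)$, we get $\operatorname{tr}(\Pi\Lambda)\le8\kappa\,\mathrm{KL}(\pi_{\omega,X}\|\pi_X)$.

By Cauchy–Schwarz, the event $\|X\|>3\sqrt d$ contributes at most $2de^{-d/4}\le3$ to $\Delta$. Together with (7), this proves (10).

**Step 4: taking expectations.** In (9), choose $\Gamma_1=V^\top\Pi V/d$ and $\Gamma_2=V^\top(\mathbf I-\Pi)V/d$. Then $\mathbb E\operatorname{tr}\Gamma_1=p\Delta/d$.

Each off-diagonal entry of $\Gamma_2$ has second moment
$$\mathbb E\|(\mathbf I-\Pi)\Lambda\|_F^2/d^2\le16\kappa^2/d .$$

For the diagonal entries, we use $\mathbb E(|v|^2-d)^2=2d$ and the pointwise inequality
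$$|\Pi v|^4\le2d|\Pi v|^2+(|v|^2-d)^2 .$$
The inequality holds because $\Pi$ is a projection and $w(w-2d)\le(w-d)^2$ for $w=|v|^2$. So each diagonal entry of $\Gamma_2-\mathbf I$ has second moment at most
$$\frac{2\,\mathbb E(|v|^2-d)^2+2\,\mathbb E|\Pi v|^4}{d^2}\le\frac{8+4\Delta}d .$$

The expectation of (9) is thus at most $\frac p2(5\Delta+8)+8\kappa^2p^2$. Substitute this and (10) into (8), and divide by $p$:
$$I(v;\omega')\le\frac Mp+\iota+20\kappa\iota+12+8\kappa^2p\le21\kappa\iota+17\kappa^2\sqrt M .\qquad∎$$

### 7.3 Proofs of the Lower Bounds

Fix the coins as in Lemma 7.3, and let the memory or summary have $M$ bits.

*Proof of Theorem 7.1.* Let $\omega_i$ be the memory state after the points of player $i$. The state $\omega_0$ is constant. The state $\omega_i$ is a function of $(\omega_{i-1},X_i)$, and $X_i$ is independent of $\omega_{i-1}$ given $v$. Lemma 7.3 and $P$ applications of Lemma 7.4 give
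$$\frac d4\le I(v;\omega_P)\le(21\kappa)^{P+1}\sqrt M .$$
Since $P=O(\rho^2)$ and $\kappa=O(\rho^2/\varepsilon)$, we obtain $M\ge d^2(\varepsilon/\rho)^{O(\rho^2)}$. ∎

*Proof of Theorem 7.2.* Let $\omega_i$ be the summary of the points of player $i$. These summaries are independent given $v$. Apply Lemma 7.4 to each of them with a constant $\omega$. Then
$$\frac d4\le I(v;\omega_1,\dots,\omega_P)\le\sum_iI(v;\omega_i)\le17P\kappa^2\sqrt M .$$
Since $P\kappa^2=O(\rho^6/\varepsilon^2)$, we obtain $M=\Omega(\varepsilon^4d^2/\rho^{12})$. ∎

## References

[Ach03] D. Achlioptas. Database-friendly random projections: Johnson–Lindenstrauss with binary coins. *JCSS*, 2003.

[DHL19] Y. Dong, S. B. Hopkins, and J. Li. Quantum entropy scoring for fast robust mean estimation and improved outlier detection. *NeurIPS*, 2019.

[DKK+16] I. Diakonikolas, G. Kamath, D. M. Kane, J. Li, A. Moitra, and A. Stewart. Robust estimators in high dimensions without the computational intractability. *FOCS*, 2016.

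[DKK+17] I. Diakonikolas, G. Kamath, D. M. Kane, J. Li, A. Moitra, and A. Stewart. Being robust (in high dimensions) can be practical. *ICML*, 2017.

[DKP20] I. Diakonikolas, D. M. Kane, and A. Pensia. Outlier robust mean estimation with subgaussian rates via stability. *NeurIPS*, 2020.

[DKPP22] I. Diakonikolas, D. M. Kane, A. Pensia, and T. Pittas. Streaming algorithms for high-dimensional robust statistics. *ICML*, 2022.

[DKS19] Y. Dagan, G. Kur, and O. Shamir. Space lower bounds for linear prediction in the streaming model. *COLT*, 2019.

[GLW+26] E. Gribelyuk, H. Lin, D. P. Woodruff, H. Yu, and S. Zhou. Adversarial robustness on insertion-deletion streams. *STOC*, 2026. arXiv:2602.20854.

[HSK96] B. Hassibi, A. H. Sayed, and T. Kailath. $H^\infty$ optimality of the LMS algorithm. *IEEE Trans. Signal Processing*, 1996.

[KP70] S. Kwapień and A. Pełczyński. The main triangle projection in matrix spaces and its applications. *Studia Math.*, 1970.

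[LNW26] H. Lin, H.-A. Nguyen, and D. P. Woodruff. On sketching trimmed statistics. *Proc. ACM Manag. Data (PODS)*, 2026. arXiv:2506.07342.

[LRV16] K. A. Lai, A. B. Rao, and S. Vempala. Agnostic estimation of mean and covariance. *FOCS*, 2016.

[PX24] E. Price and Z. Xun. Spectral guarantees for adversarial streaming PCA. *FOCS*, 2024.

[Raz17] R. Raz. A time-space lower bound for a large class of learning problems. *FOCS*, 2017.

[SCV18] J. Steinhardt, M. Charikar, and G. Valiant. Resilience: a criterion for learning in the presence of arbitrary outliers. *ITCS*, 2018.
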